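\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{conventions}{Conventions}

\newcommand{\T}{\mathbb{T}}
\newcommand{\uT}{\underline{\T}}
\newcommand{\uA}{\underline{A}}
\newcommand{\bF}{\bar{\mathcal{F}}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\big\langle\, #1 \,\big\rangle_x}

\title{Equivariant smooth Deligne cohomology\\
and gerbes without \v{C}ech cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a direct proof of Gomi's theorem that equivariant smooth Deligne
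cohomology classifies equivariant circle bundles with connection and equivariant
gerbes with connection. The bundles and gerbes are realized inside the injective
resolution which defines the cohomology. There an equivariant structure is the
same thing as a cocycle, and an isomorphism is given by a coboundary.
\end{abstract}


\section{Introduction}

Smooth Deligne cohomology records a geometric object together with its
connection. In degree one it classifies principal bundles with connection for
the circle group $\T$, and in degree two it classifies gerbes with connective
structure and curving (Brylinski \cite{Bry1}).

Suppose that a Lie group $G$ acts on a manifold $M$. Brylinski \cite{Bry2}
classified equivariant $\T$-bundles and equivariant gerbes, without connection,
by the cohomology of the sheaf $\uT$ of smooth $\T$-valued functions on the
simplicial manifold $G^\bullet\times M$. To include invariant connections, Gomi
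\cite{Go} used the complex
$$
\bF(N):\quad
\uT \xrightarrow{\frac{1}{2\pi\sqrt{-1}}d\log} \uA^1_{rel}
\xrightarrow{\ d\ } \cdots \xrightarrow{\ d\ } \uA^N_{rel}
\longrightarrow 0,
$$
in which the forms on $G^p\times M$ are taken along $M$. Its hypercohomology is
the \textit{equivariant smooth Deligne cohomology}, and the main result of
\cite{Go} reads as follows.

\begin{ithm}[Gomi \cite{Go}] \label{ithm:main}
For any smooth action of a Lie group $G$ on a manifold $M$, the following hold.

(a) $H^1(G^\bullet\times M,\bF(1))$ is isomorphic to the group of isomorphism
classes of $G$-equivariant principal $\T$-bundles over $M$ with invariant
connection.

(b) $H^2(G^\bullet\times M,\bF(2))$ is isomorphic to the group of isomorphism
classes of $G$-equivariant gerbes over $M$ with invariant connective structure
and invariant curving.
\end{ithm}

The proof in \cite{Go} passes through \v{C}ech cohomology. It needs sufficiently
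fine covers of all the spaces $G^p\times M$, compatible with the simplicial
structure, and a comparison between their cohomology and hypercohomology. In
case (b) it attaches to a gerbe a cochain with six components. One has to check
nine cocycle equations and the independence of all choices. For the converse one
uses the construction of a gerbe from a \v{C}ech cocycle in \cite{Bry1}, and
glues the equivariant structure.

The aim of this paper is to prove Theorem \ref{ithm:main} with none of these
steps. Let $F=\bF(2)$, and let $F\subset I$ be the injective resolution that
defines the cohomology. A closed section $z$ of $I^2$ gives a gerbe with
connection $\sG_z$ by the formula
$$
\mbox{connections: } b\in I^1 \mbox{ with } z+db\in F^2,
\qquad \mbox{curving: } K(b)=z+db.
$$
This formula is additive and commutes with the face maps. Consequently the
definition of an equivariant structure on $\sG_z$ turns, word for word, into the
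condition that $z$ be completed to a cocycle. What remains is a non-equivariant
fact: each gerbe with connection is some $\sG_z$, and each morphism between these
is a translation. We prove it by averaging over the points of $M$. The averaging
operator comes from the definition of an injective sheaf, and it is the only tool
we use. In particular we assume no classification theorem, even for trivial $G$,
and we use neither partitions of unity nor the Poincar\'e lemma.

Several ingredients are classical. The sheaf of discontinuous sections is
Godement's \cite{Gd}. Describing a gerbe without connection through an injective
resolution of its band goes back to Giraud \cite{Gi}; see also
\cite[\S5.2]{Bry1}. The descent argument in Lemma \ref{lem:model} is Deligne's
observation that the prestack of a two-term complex is a stack when the first
term is injective \cite[\S1.4]{De2}. Our contribution is to place the connective
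structure and the curving in the same resolution, with explicit averaging
formulas, so that the equivariant statement can be read off.

Among later works the closest is that of Aldrovandi \cite{Al}, who classifies
gerbes bound by a three-term complex on a site by a \v{C}ech argument. One could
also approach Theorem \ref{ithm:main} by combining Tatar's correspondence between
such complexes and Picard 2-stacks \cite{Ta} with the 2-categorical description
of equivariant objects by Nikolaus and Schweigert \cite{N-S}. The model $\sG_z$
lets us do without this theory. Park and Redden \cite{P-R} classify, for compact
$G$, a different kind of equivariant connection, whose curving is an equivariant
form.

\bigskip

Section \ref{sec:EDC} recalls the cohomology groups and introduces the average.
Section \ref{sec:bundle} proves Theorem \ref{ithm:main} (a), and Section
\ref{sec:gerbe} proves (b) along the same lines.

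\begin{conventions}
As in \cite{Go}, the manifolds $G$ and $M$ may be modeled on locally convex
spaces, and nothing is required of the action beyond smoothness. The sheaf $\uT$
and composition with its sections are written additively, and we write $df$ for
$\frac{1}{2\pi\sqrt{-1}}d\log f$. For a sheaf $J$, the notation $j\in J$ means
that $j$ is a local section. Categories are small, in a fixed universe.
\end{conventions}


\section{Review of equivariant smooth Deligne cohomology} \label{sec:EDC}

\subsection{The cohomology groups}

Put $X_p=G^p\times M$. The face map $\pa_i:X_p\to X_{p-1}$ acts on
$(g_1,\ldots,g_p,x)$ by dropping $g_1$ if $i=0$, by multiplying $g_i$ with
$g_{i+1}$ if $0<i<p$, and by applying $g_p$ to $x$ if $i=p$. The sheaf
$\uA^q_{rel}$ on $X_p$ consists of $q$-forms modulo those whose restrictions to
all slices $\{(g_1,\ldots,g_p)\}\times M$ vanish. On $X_0=M$ these are the
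ordinary forms. Faces and degeneracies send slices to slices, so $F=\bF(N)$ is a
complex of simplicial sheaves. We denote its terms by $F^0=\uT$,
$F^1=\uA^1_{rel}$, and so on.

The hypercohomology is defined by an injective resolution \cite{De1,Go}. Taking
the total complex of this resolution on each $X_p$, we have a complex
$(I^q,d)_{q\ge0}$ of simplicial sheaves, containing $F$, such that on every $X_p$
\begin{center}
the sheaves $I^q$ are injective, and the complex $Q=I/F$ is exact.
\end{center}
We write $\bar a\in Q$ for the class of $a\in I$. The pull-backs $\pa_i^*$ are
additive, preserve $F$, and commute with $d$. Put $\pa=\sum_i(-1)^i\pa_i^*$.

\begin{dfn}[\cite{Go}]
$H^m(G^\bullet\times M,\bF(N))$ is the cohomology of the complex
$\bigoplus_{p+q=m}I^q(X_p)$, whose differential is $D=\pa+(-1)^pd$ on $I^q(X_p)$.
\end{dfn}

Thus a 1-cocycle is a pair $(z,r)\in I^1(X_0)\oplus I^0(X_1)$ such that
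\begin{equation} \label{eq:one}
dz=0,\qquad \pa z=dr,\qquad \pa r=0,
\end{equation}
and the 1-coboundaries are the pairs $De=(de,\pa e)$. A 2-cocycle is a triple
$(z,r,s)\in I^2(X_0)\oplus I^1(X_1)\oplus I^0(X_2)$ such that
\begin{equation} \label{eq:two}
dz=0,\qquad \pa z=dr,\qquad \pa r+ds=0,\qquad \pa s=0,
\end{equation}
and the 2-coboundaries are the triples $D(e,t)=(de,\ \pa e-dt,\ \pa t)$.

\subsection{Averaging in an injective sheaf}

\begin{lem} \label{lem:average}
Let $J$ be an injective sheaf on a space. To each family of germs $j_x\in J_x$,
indexed by the points $x$ of an open set $U$, one can assign a section
$\av{j_x}\in J(U)$. The assignment is additive, commutes with restriction, and
returns $j$ when the $j_x$ are the germs of a section $j$.
\end{lem}

\begin{proof}
The inclusion of $J$ in the sheaf $U\mapsto\prod_{x\in U}J_x$ has a left inverse,
since $J$ is injective.
\end{proof}

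We fix such an \textit{average} for $I^0$ and for $I^1$ on each $X_p$. No
compatibility with $d$ or $\pa$ is needed. Note that if two families differ by
the germs of a section $j$, then their averages differ by $j$.


\section{Equivariant circle bundles with connection} \label{sec:bundle}

In this section $F=\bF(1)$. We identify a $\T$-bundle over $X_p$ with its sheaf
of sections, which is an $F^0$-torsor $P$. A relative connection is then a map of
sheaves $\theta:P\to F^1$ with $\theta(\xi+f)=\theta(\xi)+df$.

Let $(P,\theta)$ be given over $M$. A smooth family of bundle maps
$\xi\mapsto g\xi$ covering the action is the same as a section
$\sigma=\xi\otimes(g\xi)^{-1}$ of $\pa P=\pa_0^*P\otimes\pa_1^*P^{-1}$ over
$X_1$. The rule $(gh)\xi=g(h\xi)$ says that $\pa\sigma$ is the canonical section
of $\pa\pa P$. It makes the unit of $G$ act as an invertible idempotent, hence as
the identity. On the slice $\{g\}\times M$ the form $(\pa\theta)(\sigma)$ is
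$\theta-g^*\theta$. So $\theta$ is invariant exactly when
$(\pa\theta)(\sigma)=0$ in $F^1$.

For a closed section $z\in I^1(X_p)$, put
$$
P_z=\{a\in I^0 \mid z+da\in F^1\},\qquad \theta(a)=z+da.
$$
The sheaf $P_z$ has local sections because $Q$ is exact in degree $1$, and two of
them differ by a section of $F^0$ because $Q$ is exact in degree $0$. Hence $P_z$
is a bundle with relative connection. Adding and pulling back sections of $I^0$
identifies $P_z\otimes P_{z'}$ with $P_{z+z'}$, and $\pa P_z$ with $P_{\pa z}$.
The canonical section of $\pa\pa P_z=P_0$ is $0$, since $\pa\pa=0$ on $I^0$.

\begin{thm} \label{thm:bundle}
For a 1-cocycle $(z,r)$, the section $\sigma=-r$ makes $P_z$ an equivariant
bundle with invariant connection. This gives an isomorphism from
$H^1(G^\bullet\times M,\bF(1))$ onto the group of isomorphism classes of such
bundles.
\end{thm}

\begin{proof}
A section $\sigma=-r$ of $I^0$ over $X_1$ lies in $P_{\pa z}$ and satisfies
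$(\pa\theta)(\sigma)=0$ if and only if $\pa z=dr$. It defines an action if and
only if also $\pa r=0$. So the equivariant structures on $(P_z,\theta)$ are
exactly the solutions $r$ of (\ref{eq:one}).

Given any $(P,\theta)$ over $M$, choose a germ $\xi_x$ of a section at each point
$x$, and put
$$
a(\xi)=\av{\xi-\xi_x}\in I^0 \qquad (\xi\in P).
$$
Then $a(\xi+f)=a(\xi)+f$, so $z=\theta(\xi)-da(\xi)$ does not depend on $\xi$ and
is a global section of $I^1$. It is closed because $F^2=0$. The map $a$ is a
connection-preserving isomorphism $P\to P_z$. Therefore every equivariant bundle
with invariant connection comes from a cocycle.

If $\phi:P_z\to P_{z'}$ is an isomorphism of torsors, then $e=a-\phi(a)$ does not
depend on $a$. So the connection-preserving isomorphisms are the translations
$a\mapsto a-e$, where $e\in I^0(M)$ and $z'=z+de$. Such a translation carries
$-r$ to $-r-\pa e$. Hence two cocycles give isomorphic equivariant bundles with
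connection if and only if they differ by some $De$. Finally, sums of cocycles
give tensor products.
\end{proof}


\section{Equivariant gerbes with connection} \label{sec:gerbe}

In this section $F=\bF(2)$.

\subsection{Definitions}

We spell out the notions of \cite{Bry1,Bry2,Go} in our notation.

\begin{dfn}
A \textit{gerbe with (relative) connection} $\sG=(\sC,\Co,K)$ over $X_p$ has the
following three parts, all compatible with restriction.
\begin{enumerate}
\item A stack of groupoids $\sC$ which has objects locally, and in which any two
objects are locally isomorphic. The automorphism sheaf of each object is
identified with $F^0$, compatibly with conjugation.
\item A \textit{connective structure}: an $F^1$-torsor $\Co(P)$ for each local
object $P$, and a map of torsors $u_*:\Co(P)\to\Co(P')$ for each $u:P\to P'$,
functorial in $u$. For $f\in F^0$ we have $f_*\nabla=\nabla-df$.
\item A \textit{curving}: maps $K:\Co(P)\to F^2$ with $K(u_*\nabla)=K(\nabla)$
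and $K(\nabla+\alpha)=K(\nabla)+d\alpha$.
\end{enumerate}
\end{dfn}

We call the sections of $\Co(P)$ connections. A \textit{morphism}
$\phi:\sG\to\sG'$ is a morphism of stacks inducing the identity of $F^0$,
together with natural maps of torsors $\Co(P)\to\Co'(\phi P)$ which preserve the
curving. Every morphism is an equivalence. An \textit{isomorphism}
$k:\phi\to\phi'$ is a natural isomorphism with $k_*\phi(\nabla)=\phi'(\nabla)$.

Next we recall pull-backs and tensor products. Take finitely many signs
$\epsilon_i=\pm1$, composites of face maps $\rho_i:X_p\to X_{p_i}$ (identities
allowed), and gerbes with connection $\sG_i$ over $X_{p_i}$. The product
$\bigotimes_i\rho_i^*\sG_i^{\epsilon_i}$ is built from \textit{elementary} local
objects, morphisms and connections $\bigotimes_i\rho_i^*y_i^{\epsilon_i}$, where
the $y_i$ are local objects, morphisms or connections of the $\sG_i$. The rules
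are these.
\begin{itemize}
\item Restriction, composition and $u_*$ are computed factor by factor.
\item Adding a section $w_i$ of $F^0$ to each morphism $y_i$, or of $F^1$ to each
connection $y_i$, adds $\sum_i\epsilon_i\rho_i^*w_i$ to the product.
\item The curving is $\sum_i\epsilon_i\rho_i^*K(y_i)$.
\end{itemize}
One extends the morphisms and connections to torsors under $F^0$ and $F^1$ on
$X_p$, and takes the associated stack. Thus an assignment on elementary data
which respects the rules defines a morphism out of the product, unique up to a
unique isomorphism. In \cite{Go} the passage to relative forms is made after
taking the product, which gives the same torsors.

In particular we have $\pa\sG=\bigotimes_i\pa_i^*\sG^{(-1)^i}$. If $\sG$ is over
$M$, the factors of $\pa\pa\sG$ cancel in pairs. So $\pa\pa\sG$ is the trivial
gerbe over $X_2$, and contains the trivial bundle with trivial connection, which
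we denote by $\one$. Explicitly, a point of $X_2$ has three vertices in $M$.
Objects with connection chosen near these vertices give a pair
$(\pa\pa P,\pa\pa\nabla)$ near the point, and $\one$ is obtained by gluing these
pairs along the isomorphisms $\pa\pa u$.

\begin{dfn}[\cite{Bry2,Go}] \label{dfn:equiv}
An \textit{equivariant structure} on a gerbe with connection $\sG$ over $M$
consists of:
\begin{enumerate}
\item a global object $R$ of $\pa\sG$ with a connection $D_{rel}$ of curving
zero;
\item an isomorphism $\psi:(\pa R,\pa D_{rel})\to\one$ over $X_2$ such that
$\pa\psi=1$ over $X_3$.
\end{enumerate}
A gerbe with connection carrying such a structure is an \textit{equivariant gerbe
with connection}. These are the objects in Theorem \ref{ithm:main} (b).
\end{dfn}

The equation $\pa\psi=1$ involves the canonical cancellations, and its meaning is
as follows. Given a point of $X_3$, choose objects $P$ near its four vertices,
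and isomorphisms $v:R\to\pa P$ near its six edges. Near each of its four faces we
obtain $\pa v:\pa R\to\pa\pa P\cong\one$, so that
\begin{equation} \label{eq:h}
\psi=\pa v+h,\qquad h\in F^0.
\end{equation}
The requirement is that the alternating sum $\pa h$ of these four functions
vanish.

An isomorphism between two equivariant structures on $\sG$ is an isomorphism
$\eta:(R,D_{rel})\to(R',D'_{rel})$ with $\psi'\circ\pa\eta=\psi$. A morphism
$\phi:\sG\to\sG'$ transports equivariant structures by means of $\pa\phi$ and
$\pa\pa\phi$. An isomorphism $k:\phi\to\phi'$ gives an isomorphism $\pa k$
between the transported structures, since $\pa\pa k$ cancels. Two equivariant
gerbes with connection are \textit{isomorphic} if some morphism transports the
first structure to one isomorphic to the second.

\subsection{The gerbe of a closed section}

For a closed section $z\in I^2(X_p)$, we define $\sG_z$ as follows.
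\begin{itemize}
\item An object over $U$ is a section $\beta\in Q^1(U)$ with $\bar z+d\beta=0$.
\item A morphism $\beta\to\beta'$ is a section $a\in I^0(U)$ with
$\beta'=\beta-d\bar a$. Composition is addition.
\item $\Co(\beta)$ is the sheaf of lifts $b\in I^1$ of $\beta$, and
$a_*b=b-da$.
\item $K(b)=z+db$, which lies in $F^2$.
\end{itemize}
An object with connection is therefore just a section $b\in I^1$ with
$z+db\in F^2$.

\begin{lem} \label{lem:model}
$\sG_z$ is a gerbe with connection.
\end{lem}

\begin{proof}
Exactness of $Q$ in degree $2$ gives local objects. Exactness in degree $1$ gives
local isomorphisms between them. Exactness in degree $0$ shows that the
automorphisms of an object are the sections of $F^0$. Morphisms form sheaves, and
the rules for $\Co$ and $K$ hold by the formulas.

It remains to glue objects. Suppose we have objects $\beta_i$ on the members
$U_i$ of a cover of $U$, and morphisms $a_{ij}:\beta_j\to\beta_i$ with
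$a_{ij}+a_{jk}=a_{ik}$. For each $x\in U$ choose an index $i(x)$ with
$x\in U_{i(x)}$, and put $a_i=\av{a_{i,i(x)}}\in I^0(U_i)$. Then
$a_i-a_j=a_{ij}$. So the sections $\beta_i+d\bar a_i$ agree on overlaps and
define an object $\beta$ over $U$. The $a_i:\beta\to\beta_i$ are the required
isomorphisms.
\end{proof}

\begin{lem} \label{lem:additive}
Signed sums of pull-backs define equivalences
$$
\textstyle
\bigotimes_i\rho_i^*\sG_{z_i}^{\epsilon_i}\longrightarrow
\sG_{\sum_i\epsilon_i\rho_i^*z_i}.
$$
For $z$ over $M$ they identify $\pa\sG_z$ with $\sG_{\pa z}$, and $\pa\pa\sG_z$
with $\sG_0$. The operation $\pa$ on objects, morphisms and connections becomes
$\pa$ on $Q^1$, $I^0$ and $I^1$, and $\one$ becomes the object $0$ with the
connection $0$.
\end{lem}

\begin{proof}
Send $\bigotimes_i\rho_i^*y_i^{\epsilon_i}$ to $\sum_i\epsilon_i\rho_i^*y_i$. The
$\rho_i^*$ are additive, commute with $d$, and are the usual pull-backs on $F$.
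So this assignment respects the three rules and defines a morphism, hence an
equivalence. For $\pa\pa\sG_z$ we use the composite
$\pa\pa\sG_z\to\pa\sG_{\pa z}\to\sG_0$. The assertion about $\pa$ then holds by
construction. The composite sends $\pa\pa\beta$, $\pa\pa b$ and the gluing
isomorphisms $\pa\pa a$ to $0$, which proves the assertion about $\one$.
\end{proof}

If $e\in I^1(X_p)$ and $z'=z+de$, then we have a \textit{translation}
$$
T_e:\sG_z\to\sG_{z'},\qquad
\beta\mapsto\beta-\bar e,\quad a\mapsto a,\quad b\mapsto b-e.
$$
Under Lemma \ref{lem:additive}, $\pa T_e$ becomes $T_{\pa e}$, as one sees on
elementary data.

\begin{lem} \label{lem:key}
(a) Every gerbe with connection over $M$ has a morphism to some $\sG_z$.

(b) Every morphism $\phi:\sG_z\to\sG_{z'}$ over $M$ is isomorphic to a
translation.
\end{lem}

\begin{proof}
(a) Replacing the stack by an equivalent one, we may assume that restrictions
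compose strictly, so that we can speak of germs of objects. At each point $x$
choose a germ $(P_x,\nabla_x)$ of an object with connection. For each germ $P$ of
an object at $x$, choose a germ of an isomorphism $\tau_{P,x}:P_x\to P$. For a
local morphism $u:P\to P'$ put
$$
a(u)=\av{\tau_{P',x}^{-1}\circ u\circ\tau_{P,x}}\in I^0 .
$$
The term being averaged is an automorphism of $P_x$, hence a germ of $F^0$. The
map $a$ commutes with restriction, so it is also defined on germs. It satisfies
\begin{equation} \label{eq:a}
a(u'\circ u)=a(u')+a(u),\qquad a(f)=f\quad(f\in F^0).
\end{equation}
For a connection $\nabla\in\Co(P)$ put
$$
b(\nabla)=\av{(\nabla-\tau_*\nabla_x)-da(\tau)}\in I^1,
$$
where $\tau:P_x\to P$ is any germ of an isomorphism at $x$. The choice of $\tau$
is immaterial: replacing $\tau$ by $\tau+f$ adds $df$ to both
$\nabla-\tau_*\nabla_x$ and $da(\tau)$. Using $u\circ\tau$ to compute
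$b(u_*\nabla)$, we get
\begin{equation} \label{eq:b}
b(u_*\nabla)=b(\nabla)-da(u),\qquad
b(\nabla+\alpha)=b(\nabla)+\alpha\quad(\alpha\in F^1).
\end{equation}

By (\ref{eq:b}), the section $z=K(\nabla)-db(\nabla)$ is unchanged when $\nabla$
is replaced by $u_*\nabla$ or by $\nabla+\alpha$. Any two objects with connection
are locally related by these moves, so $z$ is a global section of $I^2$. It is
closed because $F^3=0$. Also by (\ref{eq:b}), the class of $b(\nabla)$ in $Q^1$
is independent of $\nabla$. It thus defines a section $\beta(P)$ on the whole
domain of $P$. Now (\ref{eq:a}), (\ref{eq:b}) and $K(\nabla)=z+db(\nabla)$ say
precisely that $(\beta,a,b)$ is a morphism to $\sG_z$.

(b) For each local object $\beta$ of $\sG_z$, the difference $\phi(\beta)-\beta$
is an object of $\sG_{z'-z}$. It carries the connection $\phi(b)-b$, which is
independent of $b\in\Co(\beta)$ and has curving zero. For $a:\beta\to\beta'$, the
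difference $\phi(a)-a$ is a connection-preserving isomorphism between the
corresponding objects. It is independent of the choice of $a$, because $\phi$ is
the identity on $F^0$, and it is compatible with composition.

By Lemma \ref{lem:model} these objects glue to a global object with connection,
which we write as $-e\in I^1(M)$. Its curving $z'-z-de$ is zero. The gluing comes
with connection-preserving isomorphisms $k(\beta):-\bar e\to\phi(\beta)-\beta$,
compatible with restriction, such that $k(\beta')=k(\beta)+\phi(a)-a$. Read as
morphisms $\beta-\bar e\to\phi(\beta)$, the $k(\beta)$ form an isomorphism
$T_e\to\phi$.
\end{proof}

\subsection{The classification}

\begin{thm} \label{thm:gerbe}
For a 2-cocycle $c=(z,r,s)$, the triple $(R,D_{rel},\psi)=(-\bar r,-r,s)$ is an
equivariant structure on $\sG_z$. Denoting the result by $\sG(c)$, the map
$c\mapsto\sG(c)$ gives an isomorphism from $H^2(G^\bullet\times M,\bF(2))$ onto
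the group of isomorphism classes of equivariant gerbes with connection.
\end{thm}

\begin{proof}
We read Definition \ref{dfn:equiv} for $\sG_z$ through Lemma \ref{lem:additive}.
A pair $(R,D_{rel})$ of curving zero is a section $-r\in I^1(X_1)$ with
$\pa z-dr=0$. An isomorphism $\psi:(\pa R,\pa D_{rel})\to\one$ is a section
$s\in I^0(X_2)$ with $-\pa r-ds=0$. The isomorphisms $v$ in (\ref{eq:h}) are now
sections of $I^0$, and $h=s-\pa v$. Hence $\pa h=\pa s$, and the condition
$\pa\psi=1$ is $\pa s=0$. So the equivariant structures on $\sG_z$ are exactly
the solutions $(r,s)$ of (\ref{eq:two}).

By Lemma \ref{lem:key} (a), any equivariant gerbe with connection can be
transported to some $\sG_z$. It is therefore isomorphic to some $\sG(c)$.

Let $c'=(z',r',s')$ be a second cocycle. By Lemma \ref{lem:key} (b), in deciding
whether $\sG(c)\cong\sG(c')$ we need only consider translations $T_e$, where
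$z'=z+de$. Such a translation carries $(-r,s)$ to $(-r-\pa e,s)$. An isomorphism
from this structure to $(-r',s')$ is a section $\eta=-t\in I^0(X_1)$ with
$$
-r'=-r-\pa e+dt,\qquad s'-\pa t=s.
$$
Together these three equations say that $c'=c+D(e,t)$. Thus $\sG(c)\cong\sG(c')$
if and only if $c$ and $c'$ are cohomologous.

Finally, Lemma \ref{lem:additive} gives $\sG(c)\otimes\sG(c')\cong\sG(c+c')$.
\end{proof}

This completes the proof of Theorem \ref{ithm:main}.

\begin{rem}
In \cite{Go} an equivariant gerbe with connection is called trivial if there are
a global object with connection $(P,\nabla)$ of curving zero and an isomorphism
$\eta:(R,D_{rel})\to(\pa P,\pa\nabla)$ with $\pa\eta=\psi$. For $\sG(c)$, write
$\nabla=-e$ and $\eta=t$. These conditions then read $c=D(e,t)$. So two
equivariant gerbes with connection $\sG$ and $\sG'$ are isomorphic exactly when
$\sG'\otimes\sG^{-1}$ is trivial in that sense, and either may be taken as the
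definition of isomorphism.
\end{rem}

The same argument gives the flat classifications of \cite{Go}.

\begin{cor}
For $N>1$, the group $H^1(G^\bullet\times M,\bF(N))$ classifies equivariant
$\T$-bundles with flat invariant connection. For $N>2$, the group
$H^2(G^\bullet\times M,\bF(N))$ classifies equivariant gerbes with connection
satisfying $dK=0$.
\end{cor}

\begin{proof}
The value of $N$ was used only to see that the section $z$ produced by averaging
is closed. In general $dz=d\theta(\xi)$ for bundles and $dz=dK(\nabla)$ for
gerbes. So for larger $N$ the closedness of $z$ is equivalent to flatness, and
the rest of both proofs is unchanged.
\end{proof}


\end{document}
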